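\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,hyperref}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{claim}[theo]{Claim}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem*{conv}{Convention}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Nw}{N_{\mathrm{w}}}
\newcommand{\Nb}{N_{\mathrm{b}}}
\newcommand{\defini}{\textbf}

\title[Infinite clusters of the random coprime colouring]{Counting the infinite clusters\\ of the random coprime colouring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For each prime $p$, colour in black a uniformly chosen coset of $p\Z^d$, and leave the other points white. Le Fourn, Liu and Martineau asked how many infinite clusters of each colour there are in an arbitrary Cayley graph of $\Z^d$. We prove that no Cayley graph of $\Z^2$ has more than one infinite black cluster, and that this fails in every higher dimension. An infinite white cluster always exists, but in every dimension $d\ge2$ the number of such clusters can be any positive integer. It equals one if the generators are the nonzero lattice points of a ball, for any norm, provided their number exceeds an absolute constant.
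\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$ and let $\Gamma$ be a lattice in $\R^d$. Independently for each prime $p$, choose a coset $B_p$ of $p\Gamma$ in $\Gamma$ uniformly at random. A point is \defini{black} if it belongs to
\[
U:=\bigcup_p B_p,
\]
and \defini{white} otherwise. This is the \defini{random coprime colouring}. Its white points model the lattice points visible from a typical point of $\Gamma$, in a sense made precise in \cite{PH,Ma}.

\begin{conv}
The letters $p$ and $q$ always denote primes, and $\pi(x)$ is the number of primes up to $x$. We write $(e_1,\dots,e_d)$ for the canonical basis of $\Z^d$.
\end{conv}

A finite generating set $S$ of $\Gamma$ is \defini{admissible} if $S=-S$ and $0\notin S$. It defines a Cayley graph, in which $x$ and $y$ are adjacent when $x-y\in S$. A \defini{cluster} is a connected component of the set of vertices of one colour. The colouring is ergodic under translations \cite{Ma}, so the number $\Nw$ of infinite white clusters and the number $\Nb$ of infinite black clusters are almost surely constant. Our starting point is the following result. It was deduced in \cite{Ma} from work of Vardi \cite{Va}, and then proved directly by Le Fourn, Liu and Martineau.

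\begin{theo}[{\cite[Theorem~1.1]{LLM}}]\label{thm:usual}
If $d\ge2$, $\Gamma=\Z^d$ and $S=\{\pm e_1,\dots,\pm e_d\}$, then $\Nw=1$ and $\Nb=0$.
\end{theo}

What happens for other generating sets? This is Problem~1.4 of \cite{LLM}. That paper shows that $\Nw\ge1$ when $d\ge3$. It proves that $\Nw=1$ under a hypothesis on hyperplanes, which covers the $\ell^r$-balls of $\Z^d$ and the minimal vectors of the triangular, $D_d$, $E_8$ and Leech lattices. It also proves that $\Nb=0$ under a stronger hypothesis, and observes that $\Nb\ge1$ whenever $S$ meets some $p\Gamma$.

Our first theorem holds for every planar generating set.

\begin{theo}[Uniqueness of the infinite black cluster]\label{thm:black}
\leavevmode
\begin{enumerate}
\item If $d=2$, then $\Nb\le1$ for every admissible $S$.
\item For every $d\ge3$, there is an admissible $S$ with $\Nb=\infty$.
\end{enumerate}
\end{theo}

The possible values of $\Nb$ in the plane are thus exactly $0$ and $1$. In view of the examples in \cite{LLM}, one might expect $\Nw$ always to be $1$. Existence does hold in general, but uniqueness fails.

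\begin{theo}[Number of infinite white clusters]\label{thm:white}
\leavevmode
\begin{enumerate}
\item For every $d\ge2$ and every admissible $S$, we have $\Nw\ge1$.
\item For every $d\ge2$ and every integer $k\ge1$, there is an admissible $S$ with $\Nw=k$.
\item For every $d\ge3$, there is an admissible $S$ with $\Nw=\infty$.
\end{enumerate}
\end{theo}

Uniqueness therefore needs an assumption on $S$. Convexity is enough, except possibly for small generating sets.

\begin{theo}[Balls of arbitrary norms]\label{thm:balls}
There is an absolute constant $C$ with the following property. Let $d\ge2$, let $\Gamma$ be a lattice in $\R^d$ and let $\|\cdot\|$ be any norm. If $S=\{x\in\Gamma:0<\|x\|\le1\}$ generates $\Gamma$ and $|S|\ge C$, then $\Nw=1$.
\end{theo}

As $|S|\ge2d$, the size condition is automatic in high dimension. There, for instance, every lattice generated by its minimal vectors has a unique infinite white cluster.

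These theorems do not compute $(\Nw,\Nb)$ for each individual $S$, so the problem of \cite{LLM} is not completely solved. They determine the set of possible values of $\Nw$ when $d\ge3$, and that of $\Nb$ when $d=2$. We do not know whether $\Nw=\infty$ can occur in the plane, whether $2\le\Nb<\infty$ can occur when $d\ge3$, or whether the size condition in Theorem~\ref{thm:balls} can be dropped.

Section~\ref{sec:context} gives some context. Section~\ref{sec:reduction} proves the easy statements and reduces the first part of Theorem~\ref{thm:black} to three claims, which are established in Section~\ref{sec:claims}. Section~\ref{sec:walls} constructs walls that avoid most primes. They are used in Section~\ref{sec:values} to complete Theorem~\ref{thm:white}, and in Section~\ref{sec:balls} to prove Theorem~\ref{thm:balls}.

\section{Motivations and context}\label{sec:context}

\subsection{Why is black uniqueness not automatic?}
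The argument of Burton and Keane \cite{BK} relies on local modifications, and the colouring is neither insertion- nor deletion-tolerant \cite[Section~2.4]{LLM}. Panagiotis and Stauffer \cite{PS} prove uniqueness for some monotone models without insertion tolerance by comparing different values of a parameter, but our model has no parameter. One can blacken a given vertex by moving some $B_q$ onto it. This changes the colouring everywhere, so it may destroy the infinite clusters or merge them far away.

\subsection{Where do the ideas come from?}
As in Aizenman, Kesten and Newman \cite{AKN}, we study the places where two infinite clusters almost touch. Local modification is replaced by a version of the entropy decrement argument, which Tao introduced for the logarithmic Chowla conjecture \cite{Tao}. If there were two infinite black clusters, the way the clusters meet a line segment would carry information on $B_q$ for the primes $q$ comparable to its length. The divergence of $\sum1/q$ makes the total too large. One step uses the ``elder rule'' from persistent homology.

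For white clusters, we follow \cite{Va,LLM} in building long obstacles, and \cite{LLM} in finding them by a second moment computation. Our obstacles are thick and need not be white. The counterexamples elaborate on the classical use of the Chinese Remainder Theorem to surround a visible point by invisible ones \cite{HS}.

We freely use the estimates of Chebyshev and Mertens \cite[Chapter~22]{HW} and the basic properties of Shannon entropy. We also use the mass-transport principle \cite[Chapter~8]{LP}: if vertices send mass to one another by a translation-invariant random rule, then the origin sends and receives the same mass on average.

\section{Reduction to an entropy estimate}\label{sec:reduction}

We warm up with the statements that follow quickly from Theorem~\ref{thm:usual}.

\subsection{Existence of an infinite white cluster}

\begin{lemm}\label{lem:coset}
Let $s_1,\dots,s_d\in S$ be linearly independent. Let $\Lambda$ be the subgroup they generate, and $n$ its index. Almost surely, every coset of $\Lambda$ that avoids $B_p$ for all $p\mid n$ contains an infinite white path.
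\end{lemm}

\begin{proof}
For $p\nmid n$, the map $\Lambda/p\Lambda\to\Gamma/p\Gamma$ is an isomorphism. Hence the traces of these $B_p$ on a given coset of $\Lambda$ are independent uniform cosets of $p\Lambda$. They form a random coprime colouring of that coset from which finitely many primes are omitted. Theorem~\ref{thm:usual}, applied in the basis $(s_1,\dots,s_d)$, gives an infinite path avoiding them.
\end{proof}

For $p\mid n$ we have $\Lambda+p\Gamma\ne\Gamma$. So, with positive probability, $\Lambda$ avoids $B_p$ for all $p\mid n$. This proves the first part of Theorem~\ref{thm:white}.

\subsection{Infinitely many clusters when $d\ge3$}
Let $\Gamma=\Z^d$. Choose distinct primes $p_s$ indexed by $s\in\{\pm e_1,\dots,\pm e_d\}$, let $n$ be their product, and put $S=\{\pm e_1,\dots,\pm e_d,\pm ne_d\}$.

Project onto the first two coordinates. The set $U$ is mapped to the black set of a planar random coprime colouring, and each edge to a point or to an edge of the square lattice. By Theorem~\ref{thm:usual}, every black cluster has a finite projection. But for $p\mid n$, every $x\in B_p$ lies on the infinite black path $x+\Z ne_d$. Thus $\Nb=\infty$.

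Next, consider the event that $s\in B_{p_s}$ for all $s$, and that $B_p$ avoids $\Z e_d$ for all $p\nmid n$. Its probability is positive because $\sum_p p^{1-d}<\infty$. On this event, $\Z ne_d$ is a white cluster. By the ergodic theorem, the white clusters that are translates of $\Z ne_d$ cover a set of positive density. Each has density zero, so $\Nw=\infty$. This proves the last parts of Theorems~\ref{thm:black} and~\ref{thm:white}.

\subsection{Black clusters in the plane}\label{sec:plane}
Here and in Section~\ref{sec:claims}, $\Gamma=\Z^2$ and distances refer to the supremum norm $\|\cdot\|$ unless stated otherwise. We assume that $\Nb\ge2$ and seek a contradiction.

Give the infinite black clusters independent uniform signs. Let $f(x)\in\{-1,1\}$ be the sign of the cluster of $x$ if it is black and infinite, and let $f(x)=0$ otherwise. The joint law of $(B_p)_p$ and $f$ is translation-invariant.

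Let $\ell\ge2$ be the smallest graph distance at which the values $1$ and $-1$ occur with positive probability. Translate the second vertex of a corresponding geodesic to the origin. We obtain $u\in S$, and a vertex $v$ at graph distance $\ell-1$ from $0$, such that
\[
\delta:=\P\bigl(f(u)=1,\ f(v)=-1\bigr)>0.
\]
Call $z$ \defini{forbidden} if $f(z+u)=1$ and $f(z+v)=-1$. \emph{Almost surely, all forbidden vertices are white.} Indeed, a black one would satisfy $f(z)=1$ and lie at graph distance $\ell-1$ from $z+v$.

Fix an integer $M\ge\max\{\|s\|:s\in S\cup\{v\}\}$ and a large constant $\lambda$, to be chosen later. For $j\ge1$, write
\[
r=2^j,\qquad \F_j=\sigma(B_p:p\le r),\qquad U_j=\bigcup_{p\le r}B_p.
\]
The connected components of $U_j$ are called \defini{$j$-clusters}, and $f$ is constant on each of them. For $e\in\{\pm e_1,\pm e_2\}$, $t\ge0$ and $x\in V\subset\Z^2$, let $T^e_t(x,V)$ be the connected component of $x$ in $\{y\in V:(y-x)\cdot e\le t\}$. At scale $j$, a vertex $x\in U_j$ is
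\begin{itemize}
\item \defini{escaping} if each of the four sets $T^e_r(x,U_j)$ contains a vertex at distance at least $20r$ from $x$;
\item \defini{heavy} if its $j$-cluster has at least $\lambda jr$ vertices within distance $20r$ of $x$.
\end{itemize}
Vertices outside $U_j$ are neither. Let $\varepsilon_j$ be the probability that $f(0)\neq0$ and that $0$ is neither escaping nor heavy at scale $j$.

\begin{claim}\label{claim:typical}
For every $\lambda>0$, we have $\sum_{j\le J}\varepsilon_j/j=o(\log J)$.
\end{claim}

Let $\Phi$ consist of the eight linear forms $\pm2x_1\pm x_2$ and $\pm x_1\pm2x_2$. For $\varphi\in\Phi$, let $\psi$ be the coordinate whose coefficient in $\varphi$ is $\pm2$, so that $(\varphi,\psi)$ is an automorphism of $\Z^2$. Define the thickened segment
\[
\Sigma_j^\varphi=\{x\in\Z^2:\ 5r\le\varphi(x)<5r+3M,\ -32r\le\psi(x)<32r\}.
\]

\begin{claim}\label{claim:segment}
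Let $r\ge3M$ and let $z$ belong to $Z:=\{0,\dots,r-1\}^2$. Assume that each of $z+u$ and $z+v$ is escaping or heavy. Then there is $\varphi\in\Phi$ such that each of them is heavy or belongs to a $j$-cluster meeting $\Sigma^\varphi_j$.
\end{claim}

Put $Y_j=(B_q)_{r<q\le2r}$, and let $I_j^\varphi$ be the mutual information between $Y_j$ and $f|_{\Sigma_j^\varphi}$, conditionally on $\F_j$.

\begin{claim}\label{claim:entropy}
For each $\varphi\in\Phi$, we have $\sum_j2^{-j}I^\varphi_j<\infty$.
\end{claim}

\begin{proof}[Proof of the first part of Theorem~\ref{thm:black}, assuming the three claims]
Let $j$ be large. Consider the $j$-clusters with at least $\lambda jr$ vertices in $[-22r,22r]^2$. There are at most $45^2r/(\lambda j)$ of them. The list $G$ of the values of $f$ on these clusters therefore satisfies
\begin{equation}\label{eq:heavy}
H(G\mid\F_j)\le 45^2\log3\cdot\frac{r}{\lambda j}.
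\end{equation}

For $\varphi\in\Phi$, let $X_\varphi$ be the set of forbidden $z\in Z$ such that each of $z+u$ and $z+v$ is heavy or belongs to a $j$-cluster meeting $\Sigma_j^\varphi$. The set $X_\varphi$ is determined by $\F_j$, $f|_{\Sigma_j^\varphi}$ and $G$. By Claim~\ref{claim:segment},
\begin{equation}\label{eq:many}
\sum_{\varphi\in\Phi}\E|X_\varphi|\ge(\delta-2\varepsilon_j)r^2.
\end{equation}

Let $r<q\le2r$. The points of $Z$ are distinct modulo $q$, and $B_q$ avoids $X_\varphi$. Hence
\[
H\bigl(B_q\mid\F_j,f|_{\Sigma_j^\varphi},G\bigr)\le\E\log\bigl(q^2-|X_\varphi|\bigr)\le\log(q^2)-\frac{\E|X_\varphi|}{4r^2}.
\]
On the other hand, $H(Y_j\mid\F_j)=\sum_{r<q\le2r}\log(q^2)$. This sum has at least $cr/j$ terms, for an absolute constant $c>0$. Subadditivity of entropy and the chain rule give
\[
I^\varphi_j+H(G\mid\F_j)\ \ge\ H(Y_j\mid\F_j)-H\bigl(Y_j\mid\F_j,f|_{\Sigma_j^\varphi},G\bigr)\ \ge\ \frac{c\,\E|X_\varphi|}{4jr}.
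\]
Sum over $\varphi$, divide by $r$, and use \eqref{eq:heavy} and \eqref{eq:many}:
\[
\sum_{\varphi\in\Phi}2^{-j}I_j^\varphi\ \ge\ \frac1j\left(\frac{c\delta}4-\frac{8\cdot45^2\log3}{\lambda}-\frac{c\,\varepsilon_j}2\right).
\]
Choose $\lambda$ so that the middle term is at most $c\delta/8$. By Claim~\ref{claim:typical}, the sum over $j$ of the right-hand side diverges. This contradicts Claim~\ref{claim:entropy}.
\end{proof}

\section{Line segments see the infinite black clusters}\label{sec:claims}

\subsection{Proof of Claim~\ref{claim:entropy}}
Let $H_j=H(f|_{\Sigma_j^\varphi}\mid\F_j)$, so that $H(f|_{\Sigma_j^\varphi}\mid\F_{j+1})=H_j-I_j^\varphi$. In the coordinates $(\varphi,\psi)$, the set $\Sigma^\varphi_{j+1}$ is visibly a union of two translates of $\Sigma^\varphi_j$. The $\sigma$-field $\F_{j+1}$ is preserved by translations. Therefore $H_{j+1}\le2(H_j-I_j^\varphi)$, that is,
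\[
2^{-j}I_j^\varphi\le2^{-j}H_j-2^{-j-1}H_{j+1}.
\]
The right-hand side telescopes, and entropies are nonnegative.\qed

\subsection{Proof of Claim~\ref{claim:segment}}
Say that $x$ \emph{reaches} $\varphi$ if some path in $U_j$ starts at $x$, stays within distance $21r$ of $x$, and ends at a vertex $y$ with $\varphi(y-x)\ge18r$. We show that any two escaping vertices $x$ and $x'$, possibly equal, reach a common $\varphi\in\Phi$.

Follow a path in $U_j$ from $x'$ up to its first vertex $y'$ with $\|y'-x'\|\ge20r$. By the symmetries of $\Phi$, we may assume that $(y'-x')_1=\|y'-x'\|$. Then $x'$ reaches both forms $2x_1\pm x_2$.

Now follow a path in $T_r^{-e_1}(x,U_j)$ from $x$ up to its first vertex $y$ with $\|y-x\|\ge20r$. Writing $y-x=(a,b)$, we have $a\ge-r$, and either $a\ge20r$ or $|b|\ge20r$. In both cases $2a+|b|\ge18r$. So $x$ reaches one of the forms $2x_1\pm x_2$.

It remains to see that if $x\in\{z+u,z+v\}$ reaches $\varphi$, then its $j$-cluster meets $\Sigma_j^\varphi$. We have $\|x\|\le4r/3$, hence $|\varphi(x)|\le4r$. The path starts where $\varphi<5r$, ends where $\varphi\ge14r$, and satisfies $|\psi|\le23r$ throughout. Each step changes $\varphi$ by at most $3M$. Its first vertex with $\varphi\ge5r$ thus lies in $\Sigma_j^\varphi$.\qed

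\subsection{Proof of Claim~\ref{claim:typical}}
Fix $e\in\{\pm e_1,\pm e_2\}$. Order $\Z^2$ lexicographically, comparing $x\cdot e$ first and the other coordinate second. If $f(y)\ne0$, let $\tau(y)$ be the number of integers $t\ge0$ such that $T^e_t(y,U)$ is finite and has minimum $y$. Otherwise let $\tau(y)=0$. We first prove that
\begin{equation}\label{eq:tau}
\E\,\tau(0)\le M.
\end{equation}
Let $t$ be counted by $\tau(y)$, and put $h=y\cdot e+t$. The finite set $T^e_t(y,U)$ is not the whole cluster of $y$, so it contains a vertex $x$ with $x\cdot e\le h<x\cdot e+M$. For each such $t$, let $y$ send a unit of mass to every such $x$. Given $x$ and $h$, the sender is determined: it is the minimum of the component of $x$ in $\{x'\in U:x'\cdot e\le h\}$. So $x$ receives at most $M$, and \eqref{eq:tau} follows by mass transport.

We use a second transport. Let every $x$ with $f(x)\ne0$ and $|T^e_r(x,U)|<\lambda jr$ send a unit of mass to the minimum $y$ of $T^e_r(x,U)$. Since $y\cdot e\le x\cdot e$, we have $T^e_t(y,U)\subset T^e_r(x,U)$ for $t\le r$, so $\tau(y)\ge r$. The sets $T^e_r(x,U)$ with a given minimum $y$ are nested, so $y$ receives less than $\lambda jr$. Hence
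\begin{equation}\label{eq:small}
\P\bigl(f(0)\ne0,\ |T^e_r(0,U)|<\lambda jr\bigr)\le\lambda jr\,\P(\tau(0)\ge r).
\end{equation}

We now pass from $U$ to $U_j$. Suppose that $0\in U_j$ and that $T:=T_r^e(0,U_j)$ has fewer than $\lambda jr$ vertices. Given $\F_j$, the probability that no $B_q$ with $q>r$ meets $T+S$ is at least
\[
\prod_{q>r}\Bigl(1-\frac{|S|\lambda jr}{q^2}\Bigr)\ge\kappa
\]
for all large $j$. Here $\kappa>0$ does not depend on $j$, because $\sum_{q>r}q^{-2}=O(1/(jr))$. When this event occurs, $T^e_r(0,U)=T$.

Let $D_j^e\in\F_j$ be the event that
\[
0\in U_j,\qquad |T^e_r(0,U_j)|<\lambda jr,\qquad \P(f(0)\ne0\mid\F_j)\ge1-\kappa/2.
\]
On $D_j^e$, the event in \eqref{eq:small} has conditional probability at least $\kappa/2$. Thus $\P(D_j^e)/j\le(2\lambda/\kappa)\,2^j\,\P(\tau(0)\ge2^j)$ for large $j$, and \eqref{eq:tau} yields
\[
\sum_j\P(D_j^e)/j<\infty.
\]

Finally, if $0\in U_j$ is neither escaping nor heavy, then $|T^e_r(0,U_j)|<\lambda jr$ for some $e$. The event $\{f(0)\ne0\}$ depends only on $(B_p)_p$. By L\'evy's zero--one law, almost surely on this event, we have $0\in U_j$ and $\P(f(0)\ne0\mid\F_j)\ge1-\kappa/2$ for all large $j$. Therefore $\varepsilon_j\le\sum_e\P(D_j^e)+o(1)$, which proves the claim.\qed

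\section{Thick walls exist with high probability}\label{sec:walls}

We return to any dimension $d\ge2$. The next lemma extends the long white lines of \cite[Proposition~4.1]{LLM} to unions of parallel hyperplanes.

\begin{lemm}\label{lem:wall}
Let $\varphi:\Gamma\to\Z$ be a surjective homomorphism, $\|\cdot\|$ a norm, and $K\ge1$. Let $\mathcal P$ contain all but finitely many primes, and let $A\subset\Z$ be a finite set that misses a residue class modulo each $p\in\mathcal P$. With probability tending to $1$ as $R\to\infty$, there is an integer $a\in[R,2R]$ such that the \defini{wall}
\[
\{x\in\Gamma:\ \varphi(x)\in a+A,\ \|x\|\le KR\}
\]
avoids $B_p$ for every $p\in\mathcal P$.
\end{lemm}

\begin{proof}
The probability that some $B_p$ with $p>R^3$ meets the ball of radius $KR$ is $O(R^d\sum_{p>R^3}p^{-d})=o(1)$. The classes $\rho_p=\varphi(B_p)\in\Z/p\Z$ are independent and uniform. So it suffices to find $a$ such that $a+A$ avoids $\rho_p$ for all $p\le R^3$ in $\mathcal P$.

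Let $k=|A|$ and $z=\frac14\log R$, and let $Q$ be the product of the primes $p\le z$ in $\mathcal P$. For large $R$, both $z$ and $Q$ exceed $2k+\operatorname{diam}A$, all primes $p>z$ lie in $\mathcal P$, and $Q\le R^{1/2}$. Condition on $\rho_p$ for $p\le z$. The Chinese Remainder Theorem gives a class modulo $Q$ whose elements $a$ are suitable for these primes. Let $E$ be its intersection with $[R,2R]$, so that $|E|\ge R^{1/2}-1$.

For $a\in E$, let $X_a$ be the indicator that $a+A$ avoids $\rho_p$ for all $z<p\le R^3$. Its mean is
\[
\mu=\prod_{z<p\le R^3}(1-k/p)\ge(\log R)^{-O(1)}.
\]
Let $a\ne a'$ be in $E$. The integers $a-a'+h$, for $h\in A-A$, are nonzero and at most $2R$ in absolute value. So at most $k^2\log(2R)/\log z=o(z)$ primes $p>z$ divide one of them. Each of these primes contributes a factor at most $(1-k/p)^{-1}\le1+2k/z$ to $\E[X_aX_{a'}]/\mu^2$. Every other prime contributes $(1-2k/p)/(1-k/p)^2\le1$. Hence $\E[X_aX_{a'}]\le(1+o(1))\mu^2$ uniformly, and Chebyshev's inequality gives
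\[
\P\Bigl(\sum_{a\in E}X_a=0\Bigr)\le\frac1{\mu|E|}+o(1)=o(1).\qedhere
\]
\end{proof}

In particular, given finitely many forms $\varphi$, there are almost surely arbitrarily large $R$ for which all of them have a wall. We write $a_\varphi$ for the corresponding values of $a$, and call $\varphi(x)$ the \defini{level} of $x$.

\section{Any number of infinite white clusters can occur}\label{sec:values}

\subsection{Reduction to a finite graph}
Let $n\ge2$ be squarefree. Let $V$ be the set of elements of $(\Z/n\Z)^d$ that are nonzero modulo every $p\mid n$. Let $\bar S$ be a symmetric generating set of $(\Z/n\Z)^d$ containing $0$. Turn $V$ into a graph by joining distinct elements whose difference lies in $\bar S$.

\begin{prop}\label{prop:finite}
Let $m$ be the product of the primes $p<n$ that do not divide $n$, and let
\[
S=\{x\in\Z^d:\ 0<\|x\|_\infty\le2mn,\ (x\bmod n)\in\bar S\}.
\]
Then $S$ is admissible, and $\Nw$ is the number of connected components of $V$.
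\end{prop}

\begin{proof}
The set $S$ contains each $ne_i$ and a lift of each element of $\bar S$, so it is admissible. We may condition on the event, of positive probability, that $B_p=p\Z^d$ for all $p\mid n$. Then each white cluster projects into one component of $V$. By Lemma~\ref{lem:coset} with $\Lambda=n\Z^d$, there is an infinite white cluster above each component. We show that there is only one.

The set $A=\{0,m,\dots,(n-1)m\}$ meets each class modulo $n$ exactly once. It misses a class modulo each $p\nmid n$: if $p<n$ it consists of multiples of $p$, and if $p>n$ it has fewer than $p$ elements. Apply Lemma~\ref{lem:wall} to the $2d$ forms $\pm x_i$ and the primes $p\nmid n$, with the supremum norm and $K=3$. Take $R$ large.

For $c\in V$, let $F_c$ be the set of vertices of these walls that reduce to $c$. They are all white. Within one wall, they form a box in a coset of a $(d-1)$-dimensional coordinate sublattice of $n\Z^d$, and this box is connected. The boxes in two non-parallel walls intersect. As $d\ge2$, the set $F_c$ is connected.

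If $c$ and $c'$ are adjacent in $V$, then $F_c$ and $F_{c'}$ contain vertices of the same wall at $\|\cdot\|_\infty$-distance at most $mn$. Such vertices are adjacent. So, as $c$ ranges over a component of $V$, the sets $F_c$ all lie in one white cluster.

Consider an infinite self-avoiding white path starting in $(-R,R)^d$. Take its first step that ends in $\{\varphi\ge a_\varphi\}$ for one of our forms $\varphi$. One endpoint $x$ of this step satisfies $|\varphi(x)-a_\varphi|\le mn$ and $\|x\|_\infty\le3R$. Let $c=x\bmod n$. Changing one coordinate of $x$ by a multiple of $n$ of size at most $2mn$ gives a vertex of $F_c$, which is equal or adjacent to $x$. Thus two infinite white clusters that meet $(-R,R)^d$ and lie above the same component coincide. Since $R$ can be taken arbitrarily large, the proposition follows.
\end{proof}

\subsection{A finite graph with $k$ components}
We prove the second part of Theorem~\ref{thm:white}. The case $k=1$ is Theorem~\ref{thm:usual}, so let $k\ge2$ and $h=\lfloor k/2\rfloor$. Take a set $\mathcal Q$ of $4h$ primes larger than $2h+3$, and let $n=3\prod_{p\in\mathcal Q}p$. Choose multiples $c_1,\dots,c_h\in V$ of $e_1$ such that:
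\begin{enumerate}
\item[(a)] the $2h$ elements of $E:=\{\pm c_1,\dots,\pm c_h\}$ are distinct modulo each $p\in\mathcal Q$;
\item[(b)] for each $i\ge2$ and each sign, $c_i\equiv\pm2c_1$ modulo some $p\in\mathcal Q$.
\end{enumerate}
This can be done prime by prime, with a different prime for each of the $2h-2$ congruences in (b). Define
\[
\bar S_0=\{s\in(\Z/n\Z)^d:\ c+s\notin V\text{ for all }c\in E\}.
\]
This set is symmetric, since $E$ and $V$ are.

If $\iota$ is an injection from $E$ to the prime divisors of $n$, then $\bar S_0$ contains every $s$ with $s\equiv-c\pmod{\iota(c)}$ for all $c\in E$. The components of $s$ at the other primes are free, and $\iota$ can be chosen to miss any given prime. Taking differences shows that $\bar S_0$ generates $(\Z/n\Z)^d$.

Take first $\bar S=\bar S_0\cup\{0\}$. The elements of $E$ are isolated in $V$. Let us show that $V\setminus E$ is connected.

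Say that $\iota$ \emph{suits} $x\in V$ if $x\not\equiv c\pmod{\iota(c)}$ for all $c\in E$. In that case, $x$ has a common neighbour with every $x'\in V$ that agrees with it modulo the primes of $\iota(E)$. Indeed, choose $y\in V$ with $y\equiv x-c\pmod{\iota(c)}$ for all $c\in E$. Then $y-x$ and $y-x'$ belong to $\bar S_0$.

Let $x\in V\setminus E$. For $c\in E$, the set of primes $p\mid n$ with $x\not\equiv c\pmod p$ is nonempty. By (a), the union of any two of these sets contains $\mathcal Q$. Hall's marriage theorem therefore gives an injection $\iota$ that suits $x$. So $x$ is connected to the vertex $x'$ that agrees with $x$ modulo the primes of $\iota(E)$ and with $e_2$ modulo the others. Now $x'$ agrees with $e_2$ modulo at least $2h$ primes, and any injection of $E$ into these primes suits $e_2$. Hence $x'$ is connected to $e_2$.

Thus $V$ has $2h+1$ components, which settles the case where $k$ is odd.

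If $k$ is even, add $\pm2c_1$ to $\bar S$. We have $\pm3c_1\notin V$ because $3\mid n$, and $\pm c_i\pm2c_1\notin V$ for $i\ge2$ by (b). So the only new edge touching $E$ joins $c_1$ to $-c_1$, and $V$ has $2h=k$ components. In both cases, Proposition~\ref{prop:finite} concludes.\qed

\begin{rema}
These generating sets contain $ne_1$, so they have an infinite black cluster. By Theorem~\ref{thm:black}, every pair $(\Nw,\Nb)=(k,1)$ with $k\ge2$ therefore occurs in the plane.
\end{rema}

\section{Generalisation to balls of arbitrary norms}\label{sec:balls}

We now prove Theorem~\ref{thm:balls}. Since $\Nw\ge1$ is known, only uniqueness remains.

\subsection{Common setup}
Let $w$ be a shortest nonzero vector of $\Gamma$ and let $L=1/\|w\|\ge1$. A volume comparison gives $|S|\le(2L+1)^d$. By taking $C$ large, we may thus assume that either $L\le\sqrt d$ and $d$ is large, or $L\ge\sqrt d$ and $L$ is large. Here ``large'' means larger than an absolute constant. Put $M=\lceil Ld^4\rceil$.

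\begin{lemm}\label{lem:forms}
There are linearly independent forms $\varphi_1,\dots,\varphi_d$, integer-valued on $\Gamma$, with $\varphi_i(w)=1$ and with operator norm at most $M$.
\end{lemm}

\begin{proof}
Banaszczyk \cite[Theorem~2.1]{Ba} proved that a Euclidean lattice of rank $m$ with shortest nonzero vector of length $\sigma$ has $m$ independent dual vectors of length at most $m/\sigma$. By John's ellipsoid theorem, the same holds for any norm with the bound $m^{3/2}/\sigma$.

Nonzero elements of $\Gamma/\Z w$ have quotient norm at least $1/(2L)$. Indeed, if $\|x-\theta w\|<1/(2L)$, rounding $\theta$ gives a lattice vector shorter than $w$, which must be $0$. So there are independent integer forms $\chi_1,\dots,\chi_{d-1}$ that vanish at $w$ and have norm at most $2Ld^{3/2}$.

By Hahn--Banach, some real form $\xi$ of norm $L$ satisfies $\xi(w)=1$. As $w$ is primitive, some integer form $\varphi_1$ satisfies $\varphi_1(w)=1$. Subtracting an integer combination of the $\chi_i$, we may assume that $\varphi_1-\xi=\sum\theta_i\chi_i$ with $|\theta_i|\le1/2$. Then $\varphi_1$ has norm at most $Ld^{5/2}$, and we take $\varphi_{i+1}=\varphi_1+\chi_i$.
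\end{proof}

We apply Lemma~\ref{lem:wall} to the $2d$ forms $\pm\varphi_i$, with a set $A\subset[0,k]$ that depends on the case. When working with one of these forms $\varphi$, we write $a=a_\varphi$ and change the sign of $w$ if needed, so that $\varphi(w)=1$.

Take $R$ large. Start an infinite self-avoiding path in $\{x:|\varphi_i(x)|<R\text{ for all }i\}$, and stop it when it first satisfies $\varphi>a_\varphi+k$ for one of our forms. The stopped path has all its vertices of norm $O(R)$, and we say that it \defini{crosses} the wall of $\varphi$. Every vertex used below has norm $O(R)$, with a constant that depends on $(\Gamma,S)$ but not on $K$ or on the configuration. We fix $K$ larger than all these constants, so that the restriction $\|x\|\le KR$ in the definition of a wall plays no role.

\subsection{The case $L\le\sqrt d$}
Here $M\le d^5$. Take $k=2^M$, $A=\{0,\dots,k\}$ and $\mathcal P=\{p:p>k+1\}$. As $\sum_p p^{1-d}<\infty$, the line $\Z w$ is white with positive probability. By ergodicity, some line $\mathcal L=x_0+\Z w$ is white. We show that, for large $R$, every white path crossing a wall lies in the cluster of $\mathcal L$. This proves uniqueness.

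\subsubsection*{Good vertices}
Fix an auxiliary Euclidean norm. For $i=1,\dots,d$, let $t_i$ be a Euclidean-shortest element of $S$ outside the span of $t_1,\dots,t_{i-1}$. Put $T=\{t_1,\dots,t_d\}$. Its elements are distinct modulo every $p\Gamma$. Indeed, if $i<j$ and $t_i\equiv t_j$, then $t_j+(t_i-t_j)/p$ belongs to $S$ by convexity. It lies outside the span of $t_1,\dots,t_{j-1}$ and is strictly shorter than $t_j$, which is impossible.

Let $\nu(x)$ be the number of primes $p$ such that $B_p$ has a point within distance $2$ of $x$. Call $x$ \defini{good} if $\nu(x)<d/3$. In that case, for each $y\in x+(T\cup\{0\})$, fewer than $d/3$ points of $y+T$ are black.

Let $x$ be good, and let $x+t$ and $x+t'$ be white with $t,t'\in T$. Some $t''\in T$ makes $x+t''$, $x+t+t''$ and $x+t'+t''$ all white, and these vertices connect $x+t$ to $x+t'$. So the white points of $x+T$ lie in a single cluster $c(x)$, which contains $x$ if $x$ is white. If $x$ and $x'$ are good and adjacent, some $t\in T$ makes both $x+t$ and $x'+t$ white. Hence $c(x)=c(x')$.

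Let $\Sigma$ be the slab of vertices with $a+2M\le\varphi(x)\le a+k-2M$ and $\|x\|\le KR-2$. For $x\in\Sigma$, only primes $p\le k+1$ contribute to $\nu(x)$.

\begin{claim}\label{claim:good}
Let $x_1,\dots,x_n\in\Sigma$ satisfy $\|x_{i+1}-x_i\|\le4$ for all $i$, as well as $\varphi(x_1)\le a+4M$ and $\varphi(x_n)\ge a+k-4M$. Then some $x_i$ is good.
\end{claim}

\begin{proof}
Take a shortest counterexample. Then $\|x_i-x_j\|>4$ whenever $|i-j|\ge2$, and $n\ge k/(8M)$.

Suppose that $|i-j|\ge2$ and that $x_i$ and $x_j$ are both within distance $2$ of $B_p$. The two points of $B_p$ involved are distinct, hence at distance at least $p/L$. So $p/L\le4|i-j|+4\le6|i-j|$. Treating even and odd indices separately, at most $2+12Ln/p$ of the $x_i$ are within distance $2$ of $B_p$. Therefore
\[
\frac1n\sum_{i=1}^n\nu(x_i)\le\frac{16M\,\pi(k+1)}{k}+12L\sum_{p\le k+1}\frac1p=O(\sqrt d\,\log d),
\]
with an absolute implied constant. This is less than $d/3$ for large $d$, a contradiction.
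\end{proof}

\subsubsection*{Joining a crossing path to $\mathcal L$}
A white crossing path has a subpath $\gamma_0,\dots,\gamma_n$ that starts below the levels of $\Sigma$, ends above them, and otherwise stays in $\Sigma$. Extend it in both directions by setting $\gamma_{-i}=\gamma_0-iw$ and $\gamma_{n+i}=\gamma_n+iw$ for $i>0$. Let $y$ be the point of $\mathcal L$ at level $a$. Choose a path $0=u_0,\dots,u_m=y-\gamma_n$ in the Cayley graph, of length $O(R)$, and set
\[
F(i,j)=\gamma_i+u_j\qquad(-J\le i\le n+J,\quad 0\le j\le m).
\]
Here $J=O(R)$ is large enough for every $F(-J,j)$ to be below $\Sigma$ and every $F(n+J,j)$ to be above it. Call $(i,j)$ open if $F(i,j)$ is a good vertex of $\Sigma$, and closed otherwise.

Suppose that a path of closed sites, with diagonal steps allowed, joins $\{i=-J\}$ to $\{i=n+J\}$. Its image under $F$ has steps of norm at most $2$. The part of this image between its last visit below $\Sigma$ and its next visit above $\Sigma$ contradicts Claim~\ref{claim:good}.

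By planar duality, a nearest-neighbour path of open sites therefore joins $\{j=0\}$ to $\{j=m\}$. Its image is a path of good vertices, along which $c$ is constant. This image starts at a vertex $\gamma_i\in\Sigma$, which belongs to the original white path. It ends at a vertex $\gamma_{i'}+y-\gamma_n\in\Sigma$. Such a vertex has level at most $a$ if $i'\le n$, so $i'>n$ and the vertex lies on $\mathcal L$. Thus the crossing path lies in the cluster of $\mathcal L$.\qed

\subsection{The case $L\ge\sqrt d$}
Here $L\le M\le2L^9$. Take $k=10M$, let $\mathcal P$ be the set of odd primes, and let $A$ be given by the following claim, whose proof is postponed.

\begin{claim}\label{claim:sieve}
There is a set of integers $A\subset[0,k]$ that misses a class modulo each odd prime and has the following property. For all integers $b,b'\in[0,k-L]$ and each parity, some integer $j\in[1,L]$ of that parity satisfies $b+j\in A$ and $b'+j\in A$.
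\end{claim}

In a wall, the only black vertices are those of $B_2$. Let $\Sigma$ be the slab of vertices with $a\le\varphi(x)\le a+9M$ and $\|x\|\le KR-1$.

Let $x\in\Sigma$. Since $w\notin2\Gamma$, there is a parity of $j$ for which $x+jw\notin B_2$. By Claim~\ref{claim:sieve}, one of the vertices $x+jw$ with $1\le j\le L$ is white. These vertices are pairwise adjacent, and adjacent to $x$. So the white ones lie in a single cluster $c(x)$, which contains $x$ if $x$ is white.

Let $S'=\{\pm w\}\cup\{s\in S:s\not\equiv w\bmod 2\Gamma\}$. We check that $c(x)=c(x+s)$ whenever $s\in S'$ and $x,x+s\in\Sigma$. For $s=\pm w$, the white vertices defining these two clusters are equal or adjacent. For the other $s$, there is a parity of $j$ for which neither $x+jw$ nor $x+s+jw$ lies in $B_2$, as otherwise we would have $s\equiv w$. Claim~\ref{claim:sieve} then gives a $j$ for which these two adjacent vertices are white.

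The set $S'$ generates $\Gamma$. Indeed, let $s\in S\setminus S'$ not be a multiple of $w$. Then $s'=(s+w)/2$ belongs to $S$ and $s=2s'-w$. This operation halves the nonzero image of $s$ in $\Gamma/\Z w$, so it can be repeated only finitely many times.

Call \defini{core} the set of vertices with level in $[a+M,a+8M]$ and norm at most $K_1R$, where $K_1$ is a large constant chosen before $K$. Any two vertices $x$ and $x'$ of the core are joined by an $S'$-path in $\Sigma$. To build it, follow a word of length $O(R)$ in $S'$ representing $x'-x$. After each letter, return to the level of $x$ by at most $M$ steps $\pm w$. At the end, move along $\Z w$ to $x'$. Consequently, all white vertices of a core lie in one cluster.

The cores of two non-parallel forms $\varphi$ and $\varphi'$ share a white vertex. Indeed, the image of $S$ under $(\varphi,\varphi')$ contains two independent vectors of supremum norm at most $M$. So some $x\in\Gamma$ of norm $O(R)$ has its two levels within $M$ of $a_\varphi+4M$ and $a_{\varphi'}+4M$. A white vertex $x+jw$ with $|j|\le L$ then lies in both cores.

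The white vertices of all the cores thus lie in one cluster. Every crossing path visits a core, since its steps change the level by at most $M$. This proves uniqueness.\qed

\subsection{Proof of Claim~\ref{claim:sieve}}
We use the following consequence of the fundamental lemma of sieve theory \cite[Theorem~2.5]{HR}. There are absolute constants $\theta\in(0,1)$ and $c>0$ such that, for large $L$, removing from $[1,L]$ one class modulo $2$ and at most two classes modulo each odd prime $p\le L^\theta$ leaves at least $cL/\log^2L$ integers.

Choose an independent uniform class $\rho_p$ modulo each odd prime $p\le k+1$. Let $A$ be the set of integers in $[0,k]$ that avoid all these classes. It also misses a class modulo each $p>k+1$.

Fix $b$, $b'$ and the parity, and condition on $\rho_p$ for $p\le L^\theta$. At least $cL/\log^2L$ values of $j$ meet the requirements for these primes. By the pigeonhole principle, at least $L^{\theta/2}$ of them lie in an interval of length less than $L^\theta$. Keep only those.

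Now reveal the remaining classes $\rho_p$ one at a time. If $y$ values of $j$ are left, the prime $p$ eliminates a number $\Delta\le2$ of them, and $\E\Delta\le2y/p$. For $0<t\le1$ we have $e^{t\Delta}\le1+4t\Delta$, so
\[
\E\,e^{-t(y-\Delta)}\le e^{-ty}(1+8ty/p)\le e^{-t(1-8/p)y}.
\]
Iterate this backwards, starting from $t=1$. The final number $X$ of values satisfies
\[
\P(X=0)\le\E\,e^{-X}\le\exp\Bigl(-L^{\theta/2}\prod_{L^\theta<p\le k+1}(1-8/p)\Bigr).
\]
As $k+1\le L^{10}$, the product is bounded below by a positive absolute constant. There are at most $2L^{20}$ choices of $b$, $b'$ and the parity. For large $L$, a union bound shows that $A$ has the required property with positive probability. This completes the proof of Theorem~\ref{thm:balls}.\qed

\end{document}
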